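# Beyond 3/16: large K₄-minor-free induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let s(G) be the least number of vertices whose deletion leaves a graph with no K₄ minor. Joret and Wood proved that s(G) ≤ 3(m+1)/16 for every connected graph with m edges. We prove that s(G) ≤ (13(m+1)+2k)/70, where k is the maximum number of disjoint copies of K₆. This implies their theorem, determines its extremal graphs, and lowers the constant for K₆-free graphs. We also prove that s(G) ≤ (9(m+1)−2n)/44 for connected n-vertex graphs, and that every graph can be made planar by deleting at most 13m/70 vertices. The main new ingredient is an exchange argument that improves the bound for 4-regular graphs from 3n/8 to 4n/11.

## 1. Introduction

A *transversal* of G is a vertex set X such that G−X has no K₄ minor, and s(G) is the minimum size of a transversal. We write n, m and n_d for the numbers of vertices, edges and vertices of degree d.

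**Previous results.** The bound s(G) ≤ m/5 was found independently by Scott and Sorkin; Kneis, Mölle, Richter and Rossmanith; Edwards and Farr; and Borradaile, Eppstein and Zhu (see [6]). To my knowledge, the best further bounds are the following.

- Edwards and Farr [3] proved s(G) ≤ n₃/4 + 3n₄/8 + 19n₅/40 + 11n₆/20 + 3/20 for connected graphs of maximum degree at most 6.
- Joret and Wood [6] proved s(G) ≤ 3(m+1)/16 for all connected graphs. Equality holds for *trees of K₆'s*, that is, k disjoint copies of K₆ connected by k−1 edges.
- Borradaile, Eppstein and Zhu [1] proved that deleting at most 23m/120 vertices makes any graph planar and of treewidth at most 3.

Width bounds for sparse graphs have recently been improved [5], but they do not bound s(G) from above.

**New results.**

**Theorem 1.** *Let G be connected, and let k be the maximum number of vertex-disjoint copies of K₆ in G. Then:*

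*(a) s(G) ≤ (9(m+1) − 2n)/44;*

*(b) s(G) ≤ (13(m+1) + 2k)/70;*

*(c) s(G) ≤ 13(m+1)/70 if G is 3-edge-connected and G ≠ K₆.*

Parts (a) and (b) are equalities for trees of K₆'s. Part (a) is strictly stronger than the Joret–Wood bound whenever m+1 < 8n/3.

Since 16k ≤ m+1, part (b) implies the Joret–Wood bound. It is strictly stronger for **every** connected graph other than a tree of K₆'s. It also gives stability: if s(G) ≥ (3/16−η)(m+1), then k ≥ (1/16−35η)(m+1).

**Theorem 2.** *Every graph has a set of at most 13m/70 vertices whose deletion leaves a planar graph of treewidth at most 3.*

Both theorems follow from two bounded-degree results. Let J consist of a K₄ on {a,b,c,d} and two adjacent vertices u,u′, where u is joined to a,b and u′ is joined to c,d.

**Theorem 3.** *If G is connected, has all degrees in {3,4}, and is neither K₅ nor J, then*

$$44s(G)\le 11n_3+16n_4 .$$

**Theorem 4.** *If G ≠ K₆ is connected and has all degrees in {3,4,5}, then*

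$$88s(G)\le 22n_3+32n_4+41n_5+16,\qquad 84s(G)\le 21n_3+31n_4+39n_5+16 .$$

The leading coefficients compare as follows.

| Problem | Previous | New |
|---|---|---|
| s/m, connected and K₆-free, or 3-edge-connected | 3/16 = 0.1875 | 13/70 ≈ 0.1857 |
| s/m, connected with maximum degree 4 | 3/16 = 0.1875 | 2/11 ≈ 0.1818 |
| s/n, connected and 4-regular | 3/8 = 0.375 | 4/11 ≈ 0.3636 |
| planarization per edge, all graphs | 23/120 ≈ 0.1917 | 13/70 ≈ 0.1857 |

I do not claim that 13/70 is optimal. Trees of K₅'s show that it cannot be replaced by less than 2/11 in Theorem 1(b).

**Methods.** Degree weights are used as in [3,6]. Lemma 5 and step (B3) adapt arguments of Joret and Wood. The gain at degree 4 comes from an extremal choice of an independent set (Section 3.2). Exchanging one vertex for two of its private neighbours is a classical idea for independent sets [4]. Here we must also control the tree components that such an exchange creates.

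## 2. Preliminaries

Graphs are simple unless stated otherwise. A *d-vertex* has degree d, and a *d-neighbour* is an adjacent d-vertex. The empty graph counts as connected in the inductions.

A graph has a K₄ minor exactly when it contains a subdivision of K₄. Gluing K₄-minor-free graphs along a vertex or an edge creates no K₄ minor. Deleting a bridge does not change s.

A *reduction* removes a vertex of degree at most 2, and joins its neighbours if there are two and they are nonadjacent. Reductions preserve s [6, Lemma 2.1] and connectivity, and they increase no degree.

### Weights

We use three weightings. A d-vertex has weight φ_d, where φ₀ = φ₁ = φ₂ = 0.

| | φ₃ | φ₄ | φ₅ | δ |
|---|---|---|---|---|
| W₀ (maximum degree ≤ 4) | 11 | 16 | – | 5 |
| W₁ (maximum degree ≤ 5) | 22 | 32 | 41 | 9 |
| W₂ (maximum degree ≤ 5) | 21 | 31 | 39 | 8 |

Let Φ(G) be the total weight, and define the *excess* ex(G) = 4φ₃s(G) − Φ(G). Each weighting satisfies:

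**(P1)** A vertex of degree d ≥ 3 that loses j < d edges loses weight at least jδ.

**(P2)** φ_{i+j} ≥ φ_i + φ_j + 2δ for i,j ≥ 2.

Let G_X be obtained from G−X by applying reductions until none applies. The *saving* of X is σ = Φ(G) − Φ(G_X). Then

$$\operatorname{ex}(G)\le \operatorname{ex}(G_X)+4\varphi_3|X|-\sigma .\tag{1}$$

When estimating a saving, we *delete* X and may then *remove* some vertices by reductions. Further reductions can only increase the saving.

### Three lemmas

**Lemma 5.** *Let G be 2-connected, with minimum degree at least 3 and a 2-vertex cut. There are connected graphs G₁,G₂, each with fewer vertices than G and no larger maximum degree, such that*

$$\operatorname{ex}(G)\le \operatorname{ex}(G_1)+\operatorname{ex}(G_2)-4\delta .$$

*Proof.* Let {u,v} be a cut with sides F₁,F₂. Both sides contain u and v, and neither contains the edge uv.

If uv ∉ E(G), we may assume that u and v are not both leaves of the same side. Otherwise their neighbours u′,v′ in that side are distinct, and {u′,v} is a nonadjacent cut with the required property.

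By gluing,

$$s(G)\le s(F_1+uv)+s(F_2+uv),\qquad s(G)\le 1+s(F_1-u)+s(F_2-u).\tag{2}$$

The second inequality also holds for v.

*Case 1: uv ∈ E(G), or s(G) ≤ s(F₁)+s(F₂).* If uv ∈ E(G), assign this edge to F₂ when s(F₁+uv) = s(F₁), and to F₁ otherwise. By (2), the resulting sides satisfy s(G) ≤ s(G₁)+s(G₂).

Splitting u between the sides saves at least 2δ. If both copies have degree at least 2, this is (P2). If one copy is a leaf, remove it and apply (P1) to u and to the leaf's neighbour. The same holds for v. No other vertex loses more than two edges, so the savings add.

*Case 2: otherwise.* By (2), s(G) = s(F₁)+s(F₂)+1, and deleting u or v from a side does not change its value of s. Also by (2), we may assume s(F₂+uv) > s(F₂).

Let i and j be the degrees of u and v in F₁, named so that i ≥ j. Then i ≥ 2. Put G₁ = F₁−u and G₂ = F₂+uv, so that s(G) ≤ s(G₁)+s(G₂). The vertex u and its neighbours in F₁ lose weight at least (2i−1)δ.

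- If j = 1, removing the leaf v from G₁ saves a further δ.
- If j = 2, splitting v saves at least δ.
- If j ≥ 3, then i ≥ 3, and splitting v increases the weight by at most 3 < δ.

Each case saves at least 4δ. ∎

**Lemma 6.** *If adjacent 3-vertices x,y lie in disjoint triangles xab and ycd, then s(G) ≤ s(G/xy).*

*Proof.* Let X be a transversal of G/xy. If X contains the contracted vertex, replace that vertex by x. Then y can be removed without adding an edge, so we have a transversal of G.

Otherwise, suppose that G−X contains a K₄-subdivision, and let L be a smallest one.

- If xy ∉ E(L), then x,y ∉ V(L), since a path axb or cyd could be shortened.
- If xy ∈ E(L) and x or y has degree 2 in L, then L/xy is a K₄-subdivision.
- If both are branch vertices, then L−x−y has two disjoint paths from {a,b} to {c,d}. With ab and cd, they form a cycle containing four neighbours of the contracted vertex.

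Each case gives a K₄ minor in (G/xy)−X, a contradiction. ∎

Call a vertex x *essential* in a graph if at least two other vertices are each joined to x by three edge-disjoint paths.

**Lemma 7.** *If F has maximum degree at most 3 and has p essential vertices, then s(F) ≤ p/4.*

*Proof.* We use induction, allowing multigraphs. Delete loops and bridges, suppress 2-vertices, and treat components separately. We may thus assume that F is connected, cubic and bridgeless.

Suppose F has a 2-edge-cut. On each side, replace the cut by one edge joining its ends on that side. Every K₄-subdivision has all its branch vertices on one side and uses the other side at most as a path. So transversals of the two new graphs together form a transversal of F. Their essential vertices are essential in F, and induction applies.

Otherwise F is 3-edge-connected. Either it has two vertices and s(F) = 0, or it is simple and all its vertices are essential. Finally, every simple graph of maximum degree at most 3 satisfies s ≤ n₃/4: reduce until the graph is cubic, delete a vertex (which lowers n₃ by four), and repeat. ∎

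## 3. Proof of Theorem 3

Use W₀. We have ex(K₅) = 8 and ex(J) = 2. Let G be a counterexample with the fewest vertices, so ex(G) > 0.

Every smaller connected graph of maximum degree at most 4 has excess at most 8. If it has a 3-vertex, its excess is at most 2, since a reduction to K₅ would lose that vertex's weight.

The graph G is 3-connected:

- If G has a bridge, delete it. Each end either loses weight 11, or loses weight 5 and becomes a 3-vertex. This covers the excess of its side.
- If G has a cutvertex but no bridge, splitting that vertex into two 2-vertices saves 16.
- If G has a 2-cut, Lemma 5 gives ex(G) ≤ 16−20.

### 3.1 Local structure

No single 4-vertex x has saving at least 46. Otherwise (1) forces G_{\{x\}} = K₅. Then x and all its neighbours disappear, so the saving is at least 60, contradicting (1). This gives:

**(A1)** *Every 4-vertex has at most one 3-neighbour.* Otherwise it saves at least 16+22+10 = 48.

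**(R)** *If a pair X contains a 4-vertex and saves at least 88, then G_X = J and the saving is exactly 88.*

By (1), G_X is K₅ or J. If it is J, the saving is even and less than 90. If it is K₅, then X and its neighbours disappear. The saving is then 11i+16j, with i even and, by (A1), j ≥ 4. No such number lies in [88,95], contradicting (1).

**(A2)** *If a 3-vertex u lies in a triangle, its third neighbour is a 3-vertex.* Otherwise delete that neighbour and remove u. This saves at least 16+11+5·5 = 52.

**(A3)** *If a 4-vertex v lies in a triangle and its other two neighbours are 4-vertices, then they are adjacent.* Otherwise delete them and remove v. This saves at least 48+8·5 = 88. Equality leaves eight 3-vertices in G_X, contrary to (R).

**(A4)** *Nonadjacent 4-vertices x,y have at most two common neighbours.*

If they have three common 4-neighbours, deleting x,y saves at least 80+10. Otherwise, by (A1), three common neighbours consist of 4-vertices a,b and a 3-vertex u. By (A2), the third neighbour of u is not a or b. Deleting x,y and removing u then saves at least 64+11+15 = 90. Both cases contradict (R).

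Call a triangle *heavy* if it consists of 4-vertices.

**(A5)** *Every vertex of a heavy triangle has a 3-neighbour.*

Call a vertex *full* if it violates this statement, and suppose v is full. By (A3), N(v) induces 2K₂, C₄ or K₄. The second is excluded by (A4), and the third by G ≠ K₅. So N(v) induces exactly two edges, ab and cd.

Suppose that a and b both have 3-neighbours. These are distinct: otherwise (A3) at a makes the fourth neighbour of a adjacent to v. Deleting a,b and removing v now saves at least 48+22+20 = 90, contrary to (R).

Suppose that a has a 3-neighbour and b is full. Lemma 6 applies to vb in G−a. The graph (G−a)/vb has weight Φ(G)−42−6. It has a 3-vertex, namely the remaining 4-neighbour of a. Hence ex(G) ≤ 2+44−48 < 0.

By symmetry, a,b,c,d are therefore all full. Apply Lemma 6 to ab and cd in G−v. The result is 4-regular and has weight Φ(G)−36−12. It is not K₅, because the two contracted vertices are nonadjacent. Again ex(G) < 0. This proves (A5).

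Thus each vertex a of a heavy triangle has two neighbours outside that triangle: a 3-vertex u_a and a 4-vertex q_a.

**(A6)** *The vertex q_a has no 3-neighbour.*

First suppose that four 4-vertices form a K₄. Their outside neighbours are 3-vertices, and by (A2) each has at most two neighbours in the K₄. There are at least three such outside neighbours, since G ≠ J is 3-connected. So we can choose a,b in the K₄ such that u_a and u_b each have only one neighbour in it. Delete a and u_b, and remove b. This saves at least 64+22+5 = 91, contrary to (R).

So, in a heavy triangle abc, we may assume that q = q_a is not adjacent to b. Suppose q has a 3-neighbour u. Then u = u_b, since otherwise deleting q,b saves at least 48+22+20 = 90. By (A4), q is not adjacent to c, and the same argument gives u = u_c. The triangle ubc now contradicts (A2). This proves (A6).

By (A5) and (A6):

**(A7)** *A 4-vertex that has a 3-neighbour and is adjacent to a vertex of a heavy triangle belongs to that triangle. In particular, heavy triangles are vertex-disjoint.*

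### 3.2 An extremal independent set

In the rest of this section, "d-vertex" refers to degree in G.

For an independent set S of 4-vertices, let t(S) be the number of tree components of G−S. Call S *admissible* if no 3-vertex has all its neighbours in S. The empty set is admissible. Choose an admissible S by the following criteria, in order:

- **(C1)** maximize |S| − t(S);
- **(C2)** maximize |S|;
- **(C3)** minimize the number of components of G−S;
- **(C4)** maximize the number of heavy triangles none of whose vertices has a neighbour in S;
- **(C5)** maximize the number of 3-vertices that have a neighbour in S.

Put H = G−S and t = t(S). Let P be the set of essential vertices of H, and write μ(F) = |E(F)| − |V(F)|.

A non-tree component K of H has at most 2μ(K) vertices of degree at least 3 in its 2-core. Hence it has at most 2μ(K) essential vertices. Moreover, μ(K) ≥ 2 if K has an essential vertex, and in particular if K has a K₄ minor.

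**Claim 1.** *Suppose z has degree 4 in a component K of H with μ(K) ≥ 2. Then z is incident with two bridges of H, or z has a 3-neighbour that is a leaf of H.*

*Proof.* If S+z is inadmissible, the second alternative holds. Otherwise (C1) and (C2) imply that K−z has at least two tree components. As μ(K−z) ≥ −1, it has a third component. At least two components are therefore joined to z by single edges. ∎

After deleting bridges, we can thus apply Lemma 7 to the components with μ ≥ 2. This gives s(G) ≤ |S| + |P|/4. We also have

$$\Phi(G)=16\mu(G)+3n_3,\qquad \mu(G)=3|S|+\mu(H),\qquad \mu(H)\ge |P|/2-t .$$

To contradict ex(G) > 0, it therefore suffices to prove

$$4|S|+3n_3\ \ge\ 3|P|+16t .\tag{3}$$

Call an essential vertex *special* if it has degree 4 in H. By Claim 1, a special vertex has a 3-neighbour that is a leaf of H; call this *its leaf*. For x ∈ P, let x̂ consist of x together with its leaf, if it has one.

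For v ∈ S, put P(v) = P ∩ N(v). Each member of P(v) is a 4-vertex whose only neighbour in S is v.

We need three facts.

**(F1)** *Adding a vertex with d ≥ 1 edges that meet j tree components lowers the number of tree components by at least min(j, d−1).*

Indeed, the component containing the new vertex has μ ≥ d−1−j.

**(F2)** *If x ∈ P lies in the component K, then K−x̂ is connected and is not a tree. If y ∈ P∩V(K) is distinct from and nonadjacent to x, then K−x̂−ŷ has at most two components.*

Three edge-disjoint paths from x to another vertex show that K−x̂ is connected. Also μ(K−x̂) = μ(K)−2 ≥ 0. Every component of K−x̂−ŷ therefore has edges to both x and y. If there were three components, each would be attached by exactly two edges. Then only y could be joined to x by three edge-disjoint paths, contrary to x ∈ P.

**(F3)** *If x ∈ P(v), then S−v+x is admissible and is at least as good as S in each of (C1)–(C3).*

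This follows from (F1) and (F2).

**Claim 2.** *If v ∈ S is adjacent to a tree component, then it is adjacent to only one, and P(v) = ∅.*

*Proof.* Otherwise, by (F1) and (F2), either S−v or S−v+x with x ∈ P(v) is admissible and improves (C1). ∎

**Claim 3.** *If x,y ∈ P(v) are distinct and nonadjacent, then t(S−v+x+y) ≤ t+1, and some 3-vertex u has N_H(u) = {x,y}.*

*Proof.* By (F2), H−x−y has at most t+1 tree components, unless x,y lie in one component K and K−x−y consists of two trees. In that exceptional case v has a third neighbour in K, since otherwise S−v+x improves (C3). So (F1) gives t(S−v+x+y) ≤ t+1 in all cases.

By (C1) and (C2), the set S−v+x+y is inadmissible. Hence some 3-vertex u has ∅ ≠ N_H(u) ⊆ {x,y}. No edge of H at x or y is a bridge, so N_H(u) = {x,y}. ∎

It follows that |P(v)| ≤ 2. Among three members, two adjacent pairs would contradict (A7), and two nonadjacent pairs would contradict Claim 3 and (A1).

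Suppose |P(v)| = 2. If the two members are adjacent, call v *triangular*. Otherwise call the vertex u of Claim 3 the *sponsor* of v. A 3-vertex sponsors at most one vertex.

**Claim 4.** *Let w be triangular with P(w) = {a,b}, and let u = u_w.*

*(i) The vertex u is not a sponsor.*

*(ii) The vertex u is not the leaf of a special vertex.*

*(iii) If u has two neighbours in S, then u_a and u_b each have exactly one.*

*Proof.* (i) Suppose u sponsors v, where P(v) = {x,y}. Put S′ = S−v−w+x+y. This set is admissible: u is the only 3-neighbour of x or y, and its neighbour w lies outside S′.

The vertex u is isolated in G−(S−v+x+y). Restoring w joins u to the component containing a. By Claim 3, (F1) and (F2), the set S′ is therefore at least as good as S in (C1)–(C3).

By (A7), any heavy triangle containing a neighbour of x or y contains x or y itself, so it was not counted in (C4). The triangle wab is newly counted for S′. Thus S′ improves (C4), a contradiction.

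(ii) Suppose u is the leaf of z. The vertex z has no neighbour in S, so z ∉ {a,b}. By (A7), z is not adjacent to a. Hence S′ = S−w+a+z is independent.

The set S′ is admissible. Indeed, u has the neighbour w outside S′. The vertex u_a has a second neighbour in H, so u_a ≠ u, and by (A1) that neighbour is not z.

By (F2), H−a−ẑ has at most t+1 tree components, or it has t+2 and one of them contains b. We obtain G−S′ by adding w, with edges to b and q_w, and then attaching the leaf u to w. So t(S′) ≤ t+1 by (F1). This contradicts (C1) or (C2).

(iii) Suppose u_a has no neighbour in S. By (F3) and (A7), the set S−w+a is at least as good as S in (C1)–(C4). It improves (C5), because u_a gains a neighbour in the set and u retains one.

So u_a has a neighbour in S. It has only one, because au_a is not a bridge of H. The same applies to u_b. ∎

### 3.3 Proof of (3)

Give charge 4 to each vertex of S and charge 3 to each 3-vertex. Redistribute it as follows.

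1. A vertex v ∈ S gives 3 to each member of P(v), and gives 4 to an adjacent tree component if there is one.
2. The leaf of a special vertex gives 3 to that vertex.
3. A sponsor gives 2 to the vertex it sponsors.
4. Let w be triangular with P(w) = {a,b}. If u_w has one neighbour in S, it gives 2 to w. Otherwise it gives 1 to w, and u_a and u_b each give 1/2 to w.
5. A 3-vertex in a tree component gives 3 to that component.

*No vertex of S ends with negative charge.* This follows from Claim 2, because every v with |P(v)| = 2 receives 2.

*No 3-vertex gives more than 3.* A vertex paying under rule 5 pays nothing else, by Claim 2. The same holds for rules 2 and 3, by Claim 4 and because the H-neighbours of a sponsor belong to P(v) for a nontriangular v. Under rule 4, a 3-vertex with one neighbour in S pays at most 2+1/2+1/2. One with two neighbours in S pays at most 2.

*Every essential vertex ends with charge 3.* Essential 3-vertices pay nothing. Essential 4-vertices receive 3 under rule 1 or rule 2.

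*Every tree component T receives at least 16.* This is clear if T has at least four neighbours in S, so suppose it has at most three. By admissibility, T has at least two vertices.

Two leaves of T cannot both be 3-vertices, by (A1). Two leaves cannot both be 4-vertices, by (A4) and (A7). So T is a path from a 4-vertex x to a 3-vertex. It has exactly three neighbours in S, all adjacent to x.

The vertex following x on the path is not a 4-vertex, by (A7). It is not the other end, by (A2). Hence T contains two 3-vertices and receives at least 12+6.

This proves (3), and with it Theorem 3. ∎

Applying reductions first, we get 44s(G) ≤ 11n₃+16n₄+8 for every connected graph of maximum degree at most 4. In particular, such a graph satisfies **s(G) ≤ 2(m+1)/11**.

## 4. Proof of Theorem 4

Fix W₁ or W₂. A pair of numbers below gives the values for W₁ and W₂, in that order. We must show that ex(G) ≤ 16. Note that ex(K₆) = 18 for both weightings.

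Let G be a counterexample with the fewest vertices, so ex(G) ≥ 17. By the last paragraph of Section 3, G has a 5-vertex.

Every smaller connected graph of maximum degree at most 5 has excess at most 18. Its excess is at most 16 if it does not reduce to K₆, or if it has a vertex of degree 3 or 4.

### Connectivity

If G has a bridge, delete it. On each side, the excess minus the weight lost by the end of the bridge is at most max(18−21, 16−8) = 8. This gives ex(G) ≤ 16.

If G has a cutvertex but no bridge, split that vertex. The degrees of the copies are 2,2 or 2,3, giving ex(G) ≤ 36−31 or ex(G) ≤ 34−18. Hence G is 2-connected.

Since 36−4δ ≤ 4, Lemma 5 gives:

**(K)** *A 2-connected graph with degrees in {3,4,5}, at most |V(G)| vertices, and excess greater than 4 is 3-connected.*

In particular, G is 3-connected.

### Forbidden savings

Suppose G−X is connected. By (1), the saving of X cannot reach 4φ₃|X|+2. For |X| = 1,2,3,4 these thresholds are

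$$(90,86),\qquad(178,170),\qquad(266,254),\qquad(354,338).$$

The "+2" is unnecessary if the estimate credits some neighbour of X with only the amount jδ from (P1). Indeed, it is needed only when G_X = K₆. In that case this neighbour loses its whole weight, which is at least jδ+2.

**(B1)** *No 5-vertex has a 3-neighbour.* Otherwise deleting it saves at least φ₅+φ₃+4δ = (99,92).

**(B2)** *The 5-neighbours of a 4-vertex form a clique.* Otherwise deleting two nonadjacent ones saves at least 2φ₅+φ₄+8δ = (186,173).

Deleting a 5-vertex from a graph of minimum degree at least 3 lowers Φ by at least φ₅+5δ. It therefore lowers the excess by at most 5.

By (B1), (B2) and (K), it follows that G−x is 3-connected for every 5-vertex x. So is G−x−x′ for any nonadjacent 5-vertices x,x′. Thus all deletions below leave connected graphs.

**(B3)** *Let X consist of three 5-neighbours of a 5-vertex v. Then X is not independent. If X spans exactly one edge, the other two neighbours of v are nonadjacent.*

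Otherwise delete X, and in the second case also remove v. This saves at least 4φ₅+12δ = (272,252), which suffices by the remark about "+2".

**(B4)** *Every 5-vertex has a 4-neighbour.*

Suppose that all neighbours of a 5-vertex v are 5-vertices. Since G ≠ K₆, two of them, x and x′, are nonadjacent. By (B3), the other three contain an edge yy′, and the remaining vertex u is adjacent to both x and x′. Also by (B3), each of y,y′ is adjacent to x or x′.

Put X = {x,u,x′}. After deleting X and removing v, the other vertices have lost ten edges in total. There are three cases in which y or y′ has more than one neighbour in X.

- One of them, say y, has exactly two. Then y loses all its weight, and y′ loses j ≥ 2 edges and weight at least jδ+1. The saving is at least 5φ₅+7δ+1 = (269,252). This suffices, because a neighbour of x outside N[v] is credited only through (P1).
- One of them, say y, has three and the other has one. Removing the leaf y as well saves at least 6φ₅+4δ = (282,266).
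- Both have three. Then X separates {v,y,y′} from the rest of G, which is impossible.

So y and y′ each have exactly one neighbour in X. If both are adjacent to x, say, then {x′,y′,u} contradicts (B3). Hence N(v) induces a 5-cycle, which we label x,u,x′,y′,y. We may rotate this labelling.

If no vertex of the cycle has a 5-neighbour outside N[v], deleting x,x′ saves at least

$$2\varphi_5+2(\varphi_5-\varphi_3)+2\delta+4(\varphi_4-\varphi_3)=(178,170).$$

Otherwise let w be such a 5-neighbour. By (B3), every neighbour of w on the cycle is next to another one. So we may assume that w is adjacent to all of x,u,x′, or that its neighbours on the cycle are exactly y,y′.

In the first case, deleting X and removing v saves at least

$$5\varphi_5+2(\varphi_5-\varphi_3)+3\delta=(270,255).$$

In the second case, deleting X∪{w} and removing v saves at least 7φ₅+9δ = (368,345). Here (P1) applies because, by (B2), no 4-vertex is adjacent to both x and x′. This proves (B4).

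**(B5)** *G contains no K₅.*

By 3-connectivity, a K₅ contains at least three 5-vertices. If it also contains a 4-vertex, delete two of the 5-vertices and remove that 4-vertex. This saves at least 3φ₅+2φ₄ = (187,179).

Otherwise its outside neighbours are all 4-vertices, by (B4). Let u be the outside neighbour of a vertex a of the K₅. Since G has no cutvertex, u has at most three neighbours in the K₅. Delete u and two vertices of the K₅ not adjacent to u, and remove a. A 4-vertex losing j ≤ 3 edges loses weight at least 10j. So the saving is at least 5φ₅+φ₄+δ+20 = (266,254). This proves (B5).

### Reduction to maximum degree four

By (B4) and (B5), the subgraph induced by the 5-vertices has maximum degree at most 4 and contains no K₅. Such a graph is 4-colourable by Brooks' theorem [2]. It therefore has a maximal independent set S with |S| ≥ n₅/4.

By (B1)–(B3) and maximality, all degrees in H = G−S are 3 or 4. No component of H is K₅, by (B5).

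Suppose a component is J, labelled as in Section 1. We distinguish cases by degrees in G.

- If a,b,c,d are all 4-vertices, then {u,u′} is a cut of G.
- If they are all 5-vertices, then u is a 4-vertex by (B4). Its neighbour w in S is adjacent to a and b by (B2). Similarly, some w′ ∈ S is adjacent to u′,c,d. Then {w,w′} is a cut of G.
- Otherwise, by symmetry, a is a 4-vertex and c is a 5-vertex. Delete c,d, remove a, and remove b if it has become a leaf. This saves at least φ₅+3φ₄+5δ = (182,172).

All three cases are impossible, so Theorem 3 applies to every component of H. Exactly 5|S| edges join S to H. Hence

$$44s(G)\le 44|S|+\sum_{x\in V(H)}(5\deg_H x-4)=11n_3+16n_4+21n_5-2|S|.$$

Using |S| ≥ n₅/4, we get 88s(G) ≤ 22n₃+32n₄+41n₅. This is a contradiction for W₁.

For W₂, each 4-vertex has at most three 5-neighbours, by (B2) and (B5). Thus n₅ ≤ 3n₄ by (B4). Multiplying the last bound by 21/22 gives

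$$84s(G)\le 21n_3+31n_4+39n_5+\frac{3n_5-10n_4}{22}\le\Phi(G),$$

again a contradiction. ∎

## 5. Proofs of Theorems 1 and 2

Call a graph *critical* if deleting any edge lowers s. A connected critical graph C with an edge has the following two properties.

- *C is 2-connected* [6, Lemma 3.2].
- *Every copy K ≠ C of K₆ has at least three edges leaving it.* Otherwise three vertices of K can be chosen to cover the leaving edges. Then s(C) ≤ 3+s(C−K), so deleting those edges does not lower s.

**Proof of Theorem 1(a).** Take a counterexample with n+m minimum, and put f = 9(m+1)−2n. The quantity f is positive on connected graphs. It decreases under reductions and under deletion of a non-bridge edge. Both f and s are additive across a bridge.

So G is critical, has minimum degree at least 3, and is 2-connected. Deleting a vertex of degree at least 6 would lower f by at least 52 > 44. Hence all degrees are 3, 4 or 5. Theorem 4, together with ex(K₆) = 18, now gives

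$$88s(G)\le\sum_v(9\deg v-4)+18=2f .\qquad∎$$

Every graph G has a critical spanning subgraph with the same value of s, and the components of this subgraph are critical. Suppose the subgraph omits x edges and has r components, of which ℓ are copies of K₆.

**Lemma 8.** *Every connected critical graph C ≠ K₆ with m edges satisfies 70s(C) ≤ 13(m+1). Consequently, every graph G satisfies*

$$70s(G)\le 13(m-x+r)+2\ell .\tag{4}$$

*Proof.* Since 70s(K₆) = 13·16+2, inequality (4) follows by summing the first assertion over components. We prove the first assertion by induction on m. The case m = 0 is trivial.

Suppose C has a 2-vertex. By criticality it lies in no triangle. Suppressing it gives a critical graph with m−1 edges, so 70s(C) ≤ 13m+2.

Suppose C has a vertex v of degree d ≥ 6. Apply (4) to the connected graph C−v, and put y = x−r+1 ≥ 0. In C, at least two edges leave each of the r components, and at least three leave each K₆. Thus 2x+d ≥ 2r+ℓ, that is, ℓ ≤ 2y+d−2. Therefore

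$$70s(C)\le 70+13(m-d-y+1)+2(2y+d-2)=13(m+1)+66-11d-9y,$$

which is at most 13(m+1).

Otherwise all degrees are 3, 4 or 5. In W₂ we have φ_d ≤ 39d/5, so Theorem 4 gives 84s(C) ≤ 78m/5+16. Hence 70s(C) ≤ 13m+40/3, and integrality finishes the proof. ∎

**Proof of Theorem 1(b) and (c).** For connected G we have x ≥ r−1 and ℓ ≤ k, so (4) gives (b).

Now let G ≠ K₆ be 3-edge-connected. If r = 1, then ℓ = 0. If r ≥ 2, then x ≥ 3r/2 and ℓ ≤ r. In either case (4) gives (c). ∎

**Proof of Theorem 2.** Use induction on n+m. Disjoint unions and the addition of bridges preserve planarity and treewidth at most 3. We may therefore assume that G is connected and bridgeless, and has an edge.

Suppose a copy K of K₆ has at most two edges leaving it. Delete two vertices of K that cover those edges, leaving a K₄ component, and apply induction to G−K. This suffices because 2 ≤ 13·15/70.

Otherwise consider (4). If r ≥ 2, then 2x ≥ 2r+ℓ. If r = 1 and x ≥ 1, then ℓ = 0. In both cases 70s(G) ≤ 13m, and we are done because K₄-minor-free graphs are planar and have treewidth at most 2.

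In the remaining case G is critical. Choose an edge e and a minimum transversal X of G−e. By Lemma 8, |X| = s(G)−1 ≤ 13m/70. The graph G−X is a K₄-minor-free graph plus at most one edge, so it has treewidth at most 3. It is planar by Kuratowski's theorem, since a subdivision of K₅ or K₃,₃ still has a K₄ minor after any one edge is deleted. ∎
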